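\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\BSL}{\mathrm{BSL}}
\newcommand{\BML}{\mathrm{BML}}
\newcommand{\BG}{\mathrm{B}G}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MML}{\mathrm{MML}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\HGr}{\mathrm{HGr}}
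\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Special linear cobordism and hermitian $K$-theory]{The integral Conner--Floyd homomorphism for special linear algebraic cobordism.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
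We compute the Conner--Floyd homomorphism from special linear algebraic cobordism to hermitian $K$-theory, with no element inverted and over any quasi-compact quasi-separated scheme $S$. For every compact motivic spectrum $Y$ there is a natural isomorphism
\[
\MSL^{[\star]}_{*}(Y)\otimes_{\MSL^{[2\star]}_{0}(S)}\KO^{[2\star]}_{0}(S)\cong \KO^{[\star]}_{*}(Y)\oplus\bigoplus_{\N}\bigl(D(Y)\oplus D(Y)/2\bigr),
\]
where $D(Y)$ is the algebraic $K$-theory of $Y$ modulo the span of the hermitian classes. Inverting the Hopf map gives Ananyevskiy's reconstruction of Witt groups. The extra summands disappear if the point is replaced by $\PP^2$ and the scalars by its self-correspondences, so special linear cobordism determines hermitian $K$-theory integrally. The same results hold for metalinear cobordism.
\end{abstract}

\maketitle

\section{Introduction.}
The purpose of this paper is to compute the Conner--Floyd homomorphism from special linear algebraic cobordism to hermitian $K$-theory. Conner and Floyd \cite{CF} obtained real $K$-theory from symplectic cobordism by an extension of scalars. Panin and Walter \cite{PW4} proved the motivic counterpart
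\[
\MSp^{[\star]}_{*}(Y)\otimes_{\MSp^{[2\star]}_{0}(S)}\KO^{[2\star]}_{0}(S)\xrightarrow{\simeq}\KO^{[\star]}_{*}(Y)
\]
for small motivic spaces $Y$ over a regular base $S$ on which $2$ is invertible. As in \cite{An16}, we write $E^{[n]}_i=E^{2n-i,n}$.

The Thom classes of special linear bundles in hermitian $K$-theory give a similar homomorphism
\begin{equation}\label{eq_CF}
\MSL^{[\star]}_{*}(Y)\otimes_{\MSL^{[2\star]}_{0}(S)}\KO^{[2\star]}_{0}(S)\to\KO^{[\star]}_{*}(Y).
\end{equation}
Ananyevskiy \cite{An16} asked whether $\MSL$ can take the place of $\MSp$. He proved that over a field of characteristic not $2$ the map \eqref{eq_CF} becomes bijective once the Hopf map $\eta$ is inverted. For a smooth variety $X$ the target then turns into $\W^\star(X)[\eta,\eta^{-1}]$. Bachmann and Hopkins \cite{BHop} and Bachmann \cite{Ba} later refined the $\eta$-periodic picture: over fields and Dedekind bases on which $2$ is invertible, they computed the coefficients of $\MSL[\eta^{-1}]$ and presented connective Witt theory as a quotient of this spectrum. With $\eta$ not inverted, the ring $\MSL^{[\star]}_0$ of a field is studied in \cite{Zo}, the slices of $\MSL$ are compared with those of very effective hermitian $K$-theory in \cite{NRZ}, and the metalinear cobordism spectrum $\MML$ is studied in \cite{NZ}. To our knowledge the map \eqref{eq_CF} itself has not been determined. Topology suggests that it has a kernel. Ochanine \cite{Och} found that the Conner--Floyd theorem does not hold for $\mathrm{SU}$-bordism without modification, although it does hold for spin bordism by Hopkins and Hovey \cite{HH}.

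We determine this kernel for every quasi-compact quasi-separated scheme $S$, with no condition on the residue characteristics, and for every compact $Y\in\SH(S)$. Let $f\colon\KO\to\KGL$ be the forgetful map and put
\[
D(Y)=\KGL^{[\star]}_*(Y)\big/\bigl(\KGL^{[2\star]}_0(S)\cdot f(\KO^{[\star]}_*(Y))\bigr).
\]
By Theorem~\ref{thm_main}, the map \eqref{eq_CF} is the first projection in a natural decomposition
\[
\MSL^{[\star]}_{*}(Y)\otimes_{\MSL^{[2\star]}_{0}(S)}\KO^{[2\star]}_{0}(S)\cong \KO^{[\star]}_{*}(Y)\oplus\bigoplus_{\N}\bigl(D(Y)\oplus D(Y)/2\bigr).
\]
Since $\eta$ annihilates $D(Y)$, this contains Ananyevskiy's theorem. It also shows that Witt groups can be reconstructed without inverting $\eta$. For $X$ smooth over a regular base and every $i<0$ one has
\[
\MSL^{[\star]}_{i}(X)\otimes_{\MSL^{[2\star]}_{0}(S)}\GW^{2\star}(S)\xrightarrow{\simeq}\W^{\star-i}(X),
\]
whereas for $i=0$ the map \eqref{eq_CF} fails to be injective for every nonempty $X$. The theorem also covers larger rings of scalars, up to the whole of $\MSL^{[\star]}_*(S)$, and it holds for $\MML$ as well. None of these variants is an isomorphism for $\PP^2$, over any nonempty base (Corollary~\ref{cor_fail}).

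The projective plane accounts for the whole kernel. Let $\Ec$ be the ring of endomorphisms of degrees $([2\star],0)$ of the $\MSL$-module $\MSL\wedge\PP^2_+$. Theorem~\ref{thm_P2} says that the slant product with the homology of $\PP^2$ is an isomorphism
\[
\MSL^{[\star]}_*(Y\wedge\PP^2_+)\otimes_{\Ec}(\KO\wedge\PP^2_+)^{[2\star]}_0(S)\xrightarrow{\simeq}\KO^{[\star]}_*(Y).
\]
Using the cone of $\eta$ as a second test object is an idea familiar from Bousfield's united $K$-theory \cite{Bou}.

Here is the plan. Section~2 fixes notation and collects the facts about $\KO$ that we use. In Section~3 we express the source of \eqref{eq_CF} through the augmented algebra $\KO\wedge\BSL_+$, which is defined over $\Z$. Section~4 treats the $K$-homology ring $A$ of $\BSL$ together with its duality involution. In Section~5 we show that $\KO\wedge\BSL_+$ is a retract of a sum of copies of $\KGL$ and even shifts of $\KO$, and we study modules of this kind.

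The main theorems are proved in the last section. The point is that the hyperbolic map identifies the kernel of \eqref{eq_CF} with $V\otimes D(Y)$, where $V$ is the augmentation ideal of $A$ modulo the ideal generated by its invariant elements. The group $V$ depends neither on $S$ nor on $Y$, and it can be computed by means of integer-valued polynomials.

\section{Preliminaries on $\SH(S)$ and hermitian $K$-theory.}

Let $S$ be a quasi-compact quasi-separated scheme and $\SH(S)$ its stable motivic $\infty$-category, with unit $\SSp$. The letter $Y$ always denotes a compact object of $\SH(S)$. Examples are the suspension spectra of small pointed motivic spaces in the sense of \cite{An16}. Smooth schemes are of finite presentation, and we omit $\Sigma^\infty_T$ from the notation.

Our cohomology theories are represented by spectra $E\in\SH(\Z)$. We keep the same letter for the pullback to $S$ and put
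\[
E^{[n]}_i(Y)=\Hom_{\SH(S)}(Y,\Sigma^{2n-i,n}E),\qquad E(Y)=\bigoplus_{n,i}E^{[n]}_i(Y).
\]
Elements of $E^{[n]}_i(Y)$ are said to have \textit{degree} $(n,i)$. For a smooth scheme $X$ we write $E(X)=E(X_+)$, and $E(\Z)$ denotes the coefficients over $\Spec\Z$. The Hopf map $\eta$ has degree $(-1,-1)$, and the Bott element $\beta$ of $\KGL$ has degree $(-1,0)$. As $Y$ is compact, $E\mapsto E(Y)$ commutes with sums and filtered colimits.

We fix a subgroup $\Gamma\subset\Z^2$ containing $(2,0)$ and put
\[
E^\Gamma(Y)=\bigoplus_{(n,i)\in\Gamma}E^{[n]}_i(Y),\qquad E^\Gamma=E^\Gamma(S).
\]
The scalars in \eqref{eq_CF} correspond to $\Gamma=2\Z\times0$. The other natural choices are $\Z\times 0$ and $\Z^2$. A product of two subgroups means the subgroup generated by the products of their elements. Homogeneous cohomology classes of a commutative ring spectrum commute up to a unit of degree $(0,0)$, so the order of the factors will not matter.

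\begin{theorem}[{\cite[\S8.1]{CHN}, \cite[Theorems 2.1--2.3]{KR}, \cite[Theorem 1.4]{HL}}]\label{thm_KO}
There is an $E_\infty$-ring spectrum $\KO\in\SH(\Z)$ with the following properties.
\begin{enumerate}
\item On regular noetherian schemes $X$ of finite dimension it represents symmetric Grothendieck--Witt theory, which is the usual hermitian $K$-theory if $2$ is invertible. In particular $\KO^{[n]}_0(X)=\GW^n(X)$ and $\KO^{[n]}_i(X)=\W^{n-i}(X)$ for $i<0$. Here $\W^\star$ stands for symmetric $L$-groups, which are Balmer's Witt groups if $2$ is invertible.
\item There are a forgetful $E_\infty$-ring map $f\colon\KO\to\KGL$, an involution $\sigma$ of the $\KO$-algebra $\KGL$ which acts on $K_0$ by dualizing, and a cofiber sequence of $\KO$-modules (the Wood sequence)
\[
\Sigma^{1,1}\KO\xrightarrow{\eta}\KO\xrightarrow{f}\KGL\xrightarrow{\partial}\Sigma^{2,1}\KO .
\]
\item The spectrum $\KO$ is a sequential colimit of the spectra $\Sigma^{-8n-4,-4n-2}(\Z\times\HGr)$, where $\HGr$ is the infinite quaternionic Grassmannian.
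\item There are $E_\infty$-ring maps $\MSp\to\MSL\to\MML\to\KO$.
\end{enumerate}
\end{theorem}

On singular schemes $\KO$ and $\KGL$ represent the $\A^1$-invariant versions of hermitian and algebraic $K$-theory.

The $\KO$-linear map $1-\sigma$ satisfies $(1-\sigma)f=0$, so it equals $c\beta f\partial$ for some $c\in K_0(\Z)=\Z$. The class $[\Oc(1)]-[\Oc(-1)]\in K_0(\PP^2_\Z)$ is indivisible, hence $c=\pm1$. We choose the sign of $\partial$ so that $c=1$. The \textit{hyperbolic map} $h\colon\KGL\to\KO$ is given by $h(y)=\partial(\beta y)$. It is $\KO$-linear and preserves degrees. Since $\sigma\beta=-\beta$, we have
\begin{equation}\label{eq_fh}
\beta f\partial=1-\sigma,\qquad fh=1+\sigma .
\end{equation}

\begin{definition}
For a $\KO$-module $P$ over $\Z$ put
\[
P_K=P\wedge_{\KO}\KGL,\qquad L(P)=(P_K)^{[0]}_0(\Z).
\]
The maps $f,\partial,h,\sigma$ induce maps between $P$, $P_K$ and their shifts, denoted by the same letters and satisfying \eqref{eq_fh}. A superscript $+$ denotes the invariants of $\sigma$.
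\end{definition}

The linearity of $h$ gives the projection formulas
\begin{equation}\label{eq_proj}
h(z\cdot f(x))=h(z)\cdot x,\qquad h(f(p)\cdot y)=p\cdot h(y)
\end{equation}
for $z\in P_K(S)$, $x\in\KO(Y)$, $p\in P(S)$ and $y\in\KGL(Y)$. If $P$ is a $\KO$-algebra, the second formula also holds for $y\in P_K(Y)$.

\begin{definition}\label{def_D}
Put $J_\Gamma(Y)=\KGL^\Gamma\cdot f(\KO(Y))$ and $D_\Gamma(Y)=\KGL(Y)/J_\Gamma(Y)$.
\end{definition}

\section{Orientations and a change of rings.}

In this section we eliminate the coefficient ring of cobordism from the problem.

Let $\BGL$ be the rank zero part of the $K$-theory presheaf and $\Pic$ the presheaf of groupoids of line bundles. They are motivically equivalent to the infinite Grassmannian and to $\PP^\infty$. Let $\BSL$ be the fiber of $\det\colon\BGL\to\Pic$, and let $\BML$ be the pullback of $\det$ along the squaring map of $\Pic$. These are presheaves of grouplike $E_\infty$-spaces, and their Thom spectra are $\MSL$ and $\MML$; see \cite[\S16]{BHoy} and \cite{HL}. The space $\BSL$ is motivically equivalent to the complement of the zero section in the determinant bundle over the infinite Grassmannian, whence a cofiber sequence
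\begin{equation}\label{eq_det}
\BSL_+\to\BGL_+\to\Th(\det).
\end{equation}
The projection $\BML\to\Pic$ has fiber $\BSL$ and the section $\Lc\mapsto(\Lc^{\otimes2}-\Oc,\Lc)$. This gives a $\BSL$-equivariant equivalence over $\Pic$,
\begin{equation}\label{eq_BML}
\BSL\times\Pic\simeq\BML .
\end{equation}

From now on $G$ is $\SL$ or $\ML$, and $M$ is $\MSL$ or $\MML$ accordingly. We fix any morphism $\varphi\colon M\to\KO$ of commutative monoids in the homotopy category of $\SH(S)$. One exists by Theorem~\ref{thm_KO}(4).

\begin{definition}
Put $F_\Gamma(Y)=M(Y)\otimes_{M^\Gamma}\KO^\Gamma$. The \textit{Conner--Floyd homomorphism} is
\[
\overline\varphi_Y\colon F_\Gamma(Y)\to\KO(Y),\qquad x\otimes c\mapsto\varphi(x)c .
\]
Let $R=\KO\wedge\BG_+\in\SH(\Z)$. This is a commutative $\KO$-algebra, augmented by the projection of $\BG$ to the point. We write $R=\KO\oplus I$, where $I$ is the fiber of the augmentation, and put
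\[
N_\Gamma(Y)=I(Y)\big/\bigl(I^\Gamma\cdot R(Y)\bigr).
\]
\end{definition}

\begin{lemma}\label{lem_flat}
The product $M(Y)\otimes_{M^\Gamma}(M\wedge\KO)^\Gamma\to(M\wedge\KO)(Y)$ is an isomorphism.
\end{lemma}
\begin{proof}
Consider the spectra $E$ for which $M(Y)\otimes_{M^\Gamma}(M\wedge E)^\Gamma\to(M\wedge E)(Y)$ is bijective. They form a class closed under sums, retracts, filtered colimits and $\Sigma^{\pm4,\pm2}$. By Theorem~\ref{thm_KO}(3) it is enough to show that this class contains $Z=\HGr(r,n)_+$ for each finite quaternionic Grassmannian.

The spectrum $Z$ is finite cellular \cite{RSO}, hence dualizable. Since $M$ is symplectically oriented, the $M$-cohomology of $Z$ is free on finitely many polynomials in the Borel classes, of degrees in $2\Z\times0$; see \cite[\S11]{PW1} and \cite{PW3}. Thus the cellular $M$-module $M\wedge Z^\vee$ is a finite sum of modules $\Sigma^{4j,2j}M$. So is its dual $M\wedge Z$, and the claim follows.
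\end{proof}

\begin{lemma}\label{lem_change}
There is a natural isomorphism
\[
F_\Gamma(Y)\cong R(Y)\big/\bigl(I^\Gamma\cdot R(Y)\bigr)=\KO(Y)\oplus N_\Gamma(Y)
\]
compatible with cross-products, under which $\overline\varphi_Y$ is the first projection.
\end{lemma}
\begin{proof}
The ring homomorphism $M^\Gamma\to\KO^\Gamma$ factors through $(M\wedge\KO)^\Gamma$ by means of $\varphi\cdot\id\colon M\wedge\KO\to\KO$. Hence Lemma~\ref{lem_flat} gives
\[
F_\Gamma(Y)\cong(M\wedge\KO)(Y)\otimes_{(M\wedge\KO)^\Gamma}\KO^\Gamma .
\]
The Thom diagonal $M\to\BG_+\wedge M$ is a ring map whose composite with the projection to $M$ is the identity \cite[\S16]{BHoy}. So the Thom isomorphism
\[
M\wedge\KO\to\BG_+\wedge M\wedge\KO\xrightarrow{\id\wedge(\varphi\cdot\id)}\BG_+\wedge\KO=R
\]
is multiplicative and carries $\varphi\cdot\id$ to the augmentation. Therefore $F_\Gamma(Y)\cong R(Y)\otimes_{R^\Gamma}R^\Gamma/I^\Gamma$.
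\end{proof}

\begin{remark}
The multiplicativity of $\varphi$ is used only after evaluation on compact objects. So it suffices that $\varphi$ be unital and multiplicative up to a phantom map. The morphisms $\varphi^{\SL}$ considered in \cite[\S4]{An16} are shown there to be multiplicative on the finite stages of $\MSL$, and our results apply to them too.
\end{remark}

\section{$K$-homology of the classifying spaces.}

In this section we work over $\Z$. Put
\[
A_\GL=L(\KO\wedge\BGL_+),\qquad A_\SL=L(\KO\wedge\BSL_+),\qquad A_\ML=L(\KO\wedge\BML_+).
\]
These are the $\KGL$-homology groups of degree $(0,0)$. They are augmented commutative rings with an involution $\sigma$. A bar denotes the augmentation ideal.

Let $\Int\subset\Q[t]$ be the ring of integer-valued polynomials and let $\mm\subset\Int$ be the ideal of those vanishing at $0$. It has the basis $b_n=\binom tn$, $n\ge1$, and we put $b_0=1$. Pairing with the powers $\Lc^{\otimes t}$ of the universal line bundle identifies $L(\KO\wedge\Pic_+)$ with the ring $\Int$. Under this identification $(\sigma g)(t)=g(-t)$, and the cap-product with $\Lc$ sends $g(t)$ to $g(t+1)$. By the standard computation for oriented theories \cite[\S6]{NSO}, the modules $\KGL\wedge\Pic_+$ and $\KGL\wedge\BGL_+$ are sums of copies of $\KGL$, and the map $\Lc\mapsto\Lc-\Oc$ induces an equivariant isomorphism
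\[
A_\GL\cong\Sym(\mm)=\Z[b_1,b_2,\dots].
\]
In particular $\overline A_\GL/\overline A_\GL^{\,2}=\mm$. We refer to the image of an element of $\overline A_\GL$ in $\mm$ as its \textit{linear part}.

The derivative of $\binom tn$ at $0$ is $(-1)^{n-1}/n$. So there is an exact sequence
\begin{equation}\label{eq_Q}
0\to Q\to\mm\xrightarrow{g\mapsto g'(0)}\Q\to0,
\end{equation}
which defines $Q$. The next lemma is the motivic form of the classical description of the $K$-homology of $\mathrm{BSU}$; compare \cite{Ad} and \cite{AHS}, from which we borrow the use of a cocycle.

\begin{lemma}\label{lem_ASL}
The module $\KGL\wedge\BSL_+$ is a sum of copies of $\KGL$. The ring $A_\SL$ is a subring of $A_\GL$, and linear parts identify $\overline A_\SL/\overline A_\SL^{\,2}$ with $Q$. Moreover $Q=\mm^2$ in $\Int$.
\end{lemma}
\begin{proof}
The cap-product with $\det$ is a ring automorphism $\theta$ of $A_\GL$, because $\det$ takes sums to products. It satisfies $\theta b_n=b_n+b_{n-1}$. Smash \eqref{eq_det} with $\KGL$ and apply the Thom isomorphism. Up to an automorphism, the second map becomes the endomorphism of the free module $\KGL\wedge\BGL_+$ given by $\theta-1$.

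Give $b_n$ weight $n$. Then $\theta-1$ lowers the weight filtration by one, and its leading term is the derivation $b_n\mapsto b_{n-1}$. This derivation is dual to the multiplication by $c_1$ on the polynomial ring of Chern classes, which is split injective in each degree. So the derivation is surjective, and by induction on the weight so is $\theta-1$. Hence $\KGL\wedge\BSL_+$ is a sum of copies of $\KGL$, and $A_\SL$ is the ring of $\theta$-invariants.

Put $b(x)=\sum_{n\ge0}b_nx^n\in A_\GL[[x]]$. Since $\theta b(x)=(1+x)b(x)$, the coefficients $c_{ij}$ of
\[
\frac{b(x+y+xy)}{b(x)\,b(y)}=\sum_{i,j}c_{ij}x^iy^j
\]
belong to $A_\SL$. For $i,j\ge1$ the element $c_{ij}$ lies in the augmentation ideal and has weight at most $i+j$. Its linear part is the polynomial $\binom ti\binom tj\in\mm^2$, as one sees from $\sum\binom tnx^n=(1+x)^t$.

Let $\ell_n=\operatorname{lcm}(1,\dots,n)$. For $n\ge2$ the greatest common divisor $d_n$ of the numbers $\binom ni$, $0<i<n$, is $p$ if $n$ is a power of a prime $p$, and $1$ otherwise. Thus $d_n=\ell_n/\ell_{n-1}$. A suitable integral combination $z_n$ of the $c_{i,n-i}$ satisfies
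\[
z_n\in d_nb_n+\Z[b_1,\dots,b_{n-1}].
\]
Its linear part $g_n$ lies in $\mm^2\subset Q$. Suppose that $a_1b_1+\dots+a_nb_n\in Q$. If $n=1$ then $a_1=0$. If $n\ge2$ then $a_n/n\in\ell_{n-1}^{-1}\Z$, so $d_n$ divides $a_n$. It follows that the $g_n$ form a basis of $Q$, and that $Q=\mm^2$.

It remains to prove that $A_\SL=\Z[z_2,z_3,\dots]$. This holds rationally, since $A_\GL\otimes\Q=\Q[z_2,z_3,\dots][b_1]$ and $\theta b_1=b_1+1$. By \eqref{eq_Q} the map $Q/p\to\mm/p$ is bijective for every prime $p$. So the $z_n$ have linearly independent linear parts modulo $p$, and are therefore algebraically independent modulo $p$. Consequently $A_\GL/\Z[z_2,z_3,\dots]$ is a torsion-free group, and the rational equality implies the integral one.
\end{proof}

\begin{lemma}\label{lem_AML}
The ring $A_\ML$ is countable, and $A_\ML\to A_\GL$ identifies $\overline A_\ML/\overline A_\ML^{\,2}$ with $\mm$.
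\end{lemma}
\begin{proof}
By \eqref{eq_BML} we have $A_\ML\cong A_\SL\otimes\Int$ as $A_\SL$-modules, and the projection to $\Pic$ induces a ring isomorphism $A_\ML/\overline A_\SL A_\ML\cong\Int$. This gives the exact upper row of the diagram
\[
\xymatrix{
 & Q\ar[r]\ar@{=}[d] & \overline A_\ML/\overline A_\ML^{\,2}\ar[r]\ar[d] & \mm/\mm^2\ar[r]\ar[d] & 0\\
0\ar[r] & Q\ar[r] & \mm\ar[r]^(0.45){\det_*} & \mm/\mm^2\ar[r] & 0.
}
\]
The map $\det_*$ is the quotient map, so the lower row is exact by Lemma~\ref{lem_ASL}. The right vertical map comes from the squaring on $\Pic$, that is, from $g(t)\mapsto g(2t)$. It is the multiplication by $2$ on $\mm/\mm^2\cong\Q$, which is bijective. Hence the middle map is bijective.
\end{proof}

\begin{definition}
For $A=A_G$ put $V=\overline A\big/\bigl(A\cdot\overline A^{\,+}\bigr)$.
\end{definition}

\begin{theorem}\label{thm_V}
For $G=\SL$ and for $G=\ML$ there is an isomorphism of abelian groups $V\cong\bigoplus_\N(\Z\oplus\Z/2)$.
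\end{theorem}
\begin{proof}
For $i\ge1$ put $w_i=\binom{t+i}{2i}\in\mm$. Then $\sigma w_i=\binom{t+i-1}{2i}$ and $w_i-\sigma w_i=\binom{t+i-1}{2i-1}$. Looking at leading terms, we see that the $w_i$ and $\sigma w_i$ form a basis of $\mm$. So the Tate cohomology of $\sigma$ on $\mm$ vanishes. Let $Q'=\overline A/\overline A^{\,2}$, which is $Q$ or $\mm$ by the preceding lemmas. By \eqref{eq_Q} its Tate cohomology vanishes too, so $(Q')^+=(1+\sigma)Q'$.

The group $V$ is a countable ring without unit. The image of $\overline A^{\,+}$ in $Q'$ lies between $(1+\sigma)Q'$ and $(Q')^+$. Therefore
\[
V/V^2=Q'/(Q')^+\cong(1-\sigma)Q'.
\]
This is a subgroup of $\mm$ containing $2t^{2j+1}$ for all $j\ge1$. It is thus free of countably infinite rank, and $V\cong V/V^2\oplus V^2$.

The involution acts on $V$ as $-1$, since $a+\sigma a\in\overline A^{\,+}$ for $a\in\overline A$. It is also multiplicative, so $2V^2=0$. We are left to show that $V^2$ is infinite. Put $\Lambda=\mathbb F_2[u_1,u_2,\dots]/(u_1^2,u_2^2,\dots)$ and define a ring homomorphism
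\[
\rho\colon A_\GL=\Z[w_i,\sigma w_i\mid i\ge1]\to\Lambda,\qquad \rho(w_i)=\rho(\sigma w_i)=u_i .
\]
The group $\overline A_\GL^{\,+}$ is spanned by the sums $m+\sigma m$, for nonconstant monomials $m$ in these generators, and by the nonconstant invariant monomials. Each of the latter is divisible by some $w_i\cdot\sigma w_i$. So $\rho$ kills $\overline A_\GL^{\,+}$ and induces a multiplicative map $V\to\overline\Lambda$. This map is onto modulo $\overline\Lambda^{\,2}$, because $Q'+2\mm=\mm$. Hence $V^2$ maps onto the infinite group $\overline\Lambda^{\,2}/\overline\Lambda^{\,3}$.
\end{proof}

\section{Witt homology and Wood modules.}

We now turn to the structure of $R$ as a $\KO$-module over $\Z$. Put $\KW=\KO[\eta^{-1}]$, oriented by Theorem~\ref{thm_KO}(4), and write $H(X)=(\KW\wedge X_+)(\Z)$ for the homology of a motivic space $X$. Over fields of characteristic not $2$, the next two lemmas go back to Ananyevskiy \cite{An15}; see also \cite[Theorem 4.1]{BHop}. We include proofs because we need them over $\Z$.

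\begin{lemma}\label{lem_LH}
Let $\Vc$ be a special linear bundle of rank $2m+1\ge3$ over a smooth $\Z$-scheme $X$. Let $\pi\colon\Vc^0\to X$ be the complement of its zero section, and let $e$ be the Euler class of $\pi^*\Vc/\Oc$. Then
\[
H(\Vc^0)\to H(X)\oplus H(X),\qquad x\mapsto(\pi_*x,\pi_*(e\cap x))
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The map is induced by a morphism
\[
\KW\wedge\Vc^0_+\to(\KW\oplus\Sigma^{4m,2m}\KW)\wedge X_+
\]
compatible with restriction to open subsets of $X$. We show that this morphism is an equivalence. By Mayer--Vietoris we may assume that $\Vc$ is trivial, and then that $X=\Spec\Z$. Now $\Vc^0_+\simeq\SSp\oplus\Sigma^{4m+1,2m+1}\SSp$, and the morphism is given by a triangular matrix. One diagonal entry is $1$. The other is, up to a unit, the image of $e$ under the connecting homomorphism
\[
\KW^{[2m]}_0(\A^{2m+1}-\{0\})\to\KW^{[2m]}_{-1}(T^{\wedge 2m+1})\cong\W^0(\Z).
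\]
We must show that this image is a unit. Since $\W^0(\Z)\cong\W^0(\mathbb R)\cong\Z$ by the signature, we may compute over $\mathbb R$.

Let $v_0,\dots,v_{2m}$ be the standard basis and $x_0,\dots,x_{2m}$ the coordinates. The section $v_0$ of $\pi^*\Vc/\Oc$ vanishes exactly on the axis $\Gm\times\{0\}$. Where $x_0\ne0$, the bundle has the basis $v_1,\dots,v_{2m}$, of determinant $x_0$, and $v_0=-\sum_{j\ge1}(x_j/x_0)v_j$. So, up to a constant unit, $e$ is the push-forward of the form $\langle x_0\rangle\in\W^0(\Gm)$ from the axis. Its boundary is then the second residue of $\langle x_0\rangle$ at the origin, which is a unit \cite[\S5]{An16}.
\end{proof}

\begin{lemma}\label{lem_Witt}
The $\KW(\Z)$-module $H(\BSL)$ is free on elements of degrees in $4\Z\times0$.
\end{lemma}
\begin{proof}
Let $B_n=\mathrm B\SL_n$, a colimit of special linear Grassmannians, and let $\Tc_n$ be its tautological bundle. For $n\ge2$ there is a motivic equivalence $\Tc_n^0\simeq B_{n-1}$, under which $\pi$ becomes the stabilization map and $\pi^*\Tc_n/\Oc$ becomes $\Tc_{n-1}$. Let $p_j\in\KW^{[4j]}_0(B_n)$ be the $2j$-th Borel class of the hyperbolic symplectic bundle $\Tc_n\oplus\Tc_n^\vee$. These classes are compatible with stabilization. For $j\ge1$ they vanish Zariski locally, so they are nilpotent on each finite Grassmannian and act locally nilpotently on $H(B_n)$.

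Let $e$ be the Euler class of $\Tc_{2m}$. On $B_{2m}$ the class $p_m$ is a top Borel class, hence a unit multiple of $e\cdot e(\Tc_{2m}^\vee)$. The space of pairs $(v,\xi)\in\Tc_{2m}\oplus\Tc_{2m}^\vee$ with $\xi(v)=1$ is an affine bundle over both $\Tc_{2m}^0$ and $(\Tc_{2m}^\vee)^0$. This identifies the two Thom spaces over $B_{2m}$, compatibly with the zero sections. The two Thom classes then differ by a unit, and so $p_m$ is a unit multiple of $e^2$.

We prove by induction on $m\ge0$ that every nonzero element of $H(B_{2m+1})$ pairs nontrivially with some monomial in the $p_j$, and that for $m\ge1$ the sequence
\begin{equation}\label{eq_pm}
0\to H(B_{2m-1})\to H(B_{2m+1})\xrightarrow{p_m\cap}H(B_{2m+1})\to0
\end{equation}
is exact. The case $m=0$ is clear, as $B_1$ is contractible.

Let $m\ge1$. By the inductive hypothesis and the stability of the $p_j$, the map $H(B_{2m-1})\to H(B_{2m})$ is injective. The Gysin sequence shows that $e\cap$ is surjective on $H(B_{2m})$, with kernel $H(B_{2m-1})$. So $p_m\cap$ is surjective on $H(B_{2m})$, with the same kernel as $e^2\cap$. Lemma~\ref{lem_LH} gives an isomorphism
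\[
\Phi\colon H(B_{2m})\to H(B_{2m+1})\oplus H(B_{2m+1})
\]
commuting with $p_m\cap$. Hence $p_m\cap$ is surjective on $H(B_{2m+1})$. For $x\in H(B_{2m-1})$ we have $\Phi(x)=(\pi_*x,0)$, so $\pi_*$ embeds $H(B_{2m-1})$ in the kernel of $p_m\cap$. Conversely, let $z$ lie in this kernel and write $(0,z)=\Phi(x)$. Then $e^2\cap x=0$, so $e\cap x\in H(B_{2m-1})$, and $z=\pi_*(e\cap x)$. This proves \eqref{eq_pm}. Finally, let $z\in H(B_{2m+1})$ be nonzero and take the largest $k$ with $p_m^k\cap z\ne0$. This element lies in $H(B_{2m-1})$, so it pairs nontrivially with a monomial. The induction is complete.

By \eqref{eq_pm}, the kernels of the powers of $p_m\cap$ form an exhaustive filtration of $H(B_{2m+1})$ whose quotients are copies of $H(B_{2m-1})$, shifted by multiples of $(4m,0)$. So a basis of $H(B_{2m-1})$ with degrees in $4\Z\times0$ extends to such a basis of $H(B_{2m+1})$. The union of these bases is a basis of $H(\BSL)$.
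\end{proof}

\begin{definition}
A \textit{Wood module} is a $\KO$-module over $\Z$ which is a retract of a sum of modules of the form $\KGL$ and $\Sigma^{4j,2j}\KO$, $j\in\Z$.
\end{definition}

Since $f(\eta)=0$, the Wood sequence and Bott periodicity give $\KGL\wedge_\KO\KGL\simeq\KGL\oplus\KGL$. So Wood modules are closed under $\wedge_\KO$. Moreover, for a Wood module $P$ the $\KGL$-module $P_K$ is a retract of a sum of copies of $\KGL$. Hence the product gives an isomorphism
\begin{equation}\label{eq_PK}
L(P)\otimes\KGL(Y)\xrightarrow{\simeq}P_K(Y).
\end{equation}

\begin{lemma}\label{lem_Wood}
The $\KO$-modules $R$ and $I$ are Wood modules.
\end{lemma}
\begin{proof}
As $I$ is a retract of $R$, by \eqref{eq_BML} it suffices to treat $P=\KO\wedge X_+$ for $X=\BSL$ and $X=\PP^\infty$. In both cases $P_K$ is a sum of copies of $\KGL$, by Section~4. In both cases $H(X)$ is free on elements of degrees in $4\Z\times0$. For $\BSL$ this is Lemma~\ref{lem_Witt}, while $\PP^\infty_+\to\SSp$ becomes an equivalence after inverting $\eta$ \cite[\S6]{Hau}.

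The negative $K$-groups of $\Z$ vanish. So, by the Wood sequence, $\eta\colon P^{[n]}_i(\Z)\to P^{[n-1]}_{i-1}(\Z)$ is surjective for $i=0$ and bijective for $i<0$. The same is true for sums of modules $\Sigma^{4j,2j}\KO$. We can therefore lift a basis of $H(X)$ to $P^{[\star]}_0(\Z)$, and the resulting map $P_1\to P$ from such a sum is bijective on coefficients in all degrees $(n,i)$ with $i<0$.

Modulo the image of $P_1$, every element of $P^{[n]}_0(\Z)$ is congruent to one annihilated by $\eta$. An element annihilated by $\eta$ defines a map $\Sigma^{-2n,-n}\KO\to P$ which extends to $\Sigma^{-2n,-n}\KGL\simeq\KGL$. Adding a copy of $\KGL$ to $P_1$ for each such element, we obtain a map $g\colon P_2\to P$ which is surjective on coefficients for $i=0$ and bijective for $i<0$. Its fiber $E$ satisfies $E^{[n]}_i(\Z)=0$ for all $n$ and all $i<0$.

We claim that $g$ has a section. The obstruction is a $\KO$-linear map $P\to\Sigma^{1,0}E$, that is, an element of $E^{[0]}_{-1}(X)$. The Schubert decomposition presents each of $\PP^\infty_+$, $\BGL_+$ and $\Th(\det)$ as the colimit of a sequence $0=Z_0\to Z_1\to\cdots$ in $\SH(\Z)$ whose successive cofibers are sums of spheres $\Sigma^{2j,j}\SSp$. It follows that $E^{[n]}_i(Z_r)=0$ for $i<0$, and that the maps $E^{[n]}_0(Z_{r+1})\to E^{[n]}_0(Z_r)$ are onto. By the Milnor sequence, $E^{[n]}_i$ vanishes on these three spectra for $i<0$. This settles the case of $\PP^\infty$. For $\BSL$ use the exact sequence
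\[
E^{[0]}_{-1}(\BGL)\to E^{[0]}_{-1}(\BSL)\to E^{[0]}_{-2}(\Th(\det))
\]
coming from \eqref{eq_det}.
\end{proof}

We return to the base $S$. The following lemma measures the part of $P(Y)$ that is not generated by hermitian $K$-theory.

\begin{lemma}\label{lem_linear}
Let $P$ be a Wood module.
\begin{enumerate}
\item The group $L(P)^+$ is generated by the elements $f(p)\beta^{2j}$ with $j\in\Z$ and $p\in P^{[2j]}_0(\Z)$.
\item The homomorphism
\[
L(P)\otimes\KGL(Y)\to P(Y)\big/\bigl(P^\Gamma\cdot\KO(Y)\bigr),\qquad a\otimes y\mapsto h(ay)
\]
is surjective, with kernel $L(P)^+\otimes\KGL(Y)+L(P)\otimes J_\Gamma(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All groups and maps in the statement are functorial in $P$ and commute with sums. So both assertions pass to sums and retracts. For $P=\Sigma^{4j,2j}\KO$ with generator $\iota$, the group $L(P)$ is generated by the invariant element $f(\iota)\beta^{-2j}$, and $P(Y)=\iota\cdot\KO(Y)$. Both assertions follow in this case.

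Let $P=\KGL$. The multiplication $\mu\colon P_K\to P$ is $\KGL$-linear and satisfies $\mu f=\id$. Hence the Wood sequence of $P$ splits, and
\[
0\to P^{[0]}_0(\Z)\xrightarrow{f}L(P)\xrightarrow{\lambda}K_0(\Z)=\Z\to0,\qquad \lambda(a)=\beta\,\partial(a),
\]
is exact. By \eqref{eq_fh} we have $\lambda(a)=\mu(a-\sigma a)$. Thus $L(P)^+\subset\ker\lambda=\operatorname{im}f\subset L(P)^+$. This proves (1) and shows that $\lambda$ induces an isomorphism $L(P)/L(P)^+\cong\Z$.

The target of the map in (2) is now $D_\Gamma(Y)$. Since $y+\sigma y=fh(y)\in J_\Gamma(Y)$, we get
\[
h(ay)=\mu fh(ay)=\mu(a)\,y+\mu(\sigma a)\,\sigma y\equiv\lambda(a)\,y\pmod{J_\Gamma(Y)}.
\]
So the map is the tensor product of $\lambda$ with the projection $\KGL(Y)\to D_\Gamma(Y)$, and (2) follows.
\end{proof}

\section{The integral Conner--Floyd theorems.}

Recall the setting. The scheme $S$ is quasi-compact and quasi-separated, $M$ is $\MSL$ or $\MML$, $\varphi\colon M\to\KO$ is a homotopy ring map over $S$, and $\Gamma\subset\Z^2$ is a subgroup containing $(2,0)$. The group $D_\Gamma(Y)$ was introduced in Definition~\ref{def_D}.

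\begin{theorem}\label{thm_main}
For every compact $Y\in\SH(S)$ there is a natural and naturally split exact sequence of bigraded groups
\[
0\to\bigoplus_\N\bigl(D_\Gamma(Y)\oplus D_\Gamma(Y)/2\bigr)\to M(Y)\otimes_{M^\Gamma}\KO^\Gamma\xrightarrow{\overline\varphi_Y}\KO(Y)\to0 .
\]
In particular, $\overline\varphi_Y$ is bijective in a given degree if and only if $D_\Gamma(Y)$ vanishes in that degree.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_change} and Theorem~\ref{thm_V}, it is enough to construct a natural isomorphism $V\otimes D_\Gamma(Y)\cong N_\Gamma(Y)$.

Put $A=A_G$, so that $L(R)=A$ and $L(I)=\overline A$. By Lemma~\ref{lem_Wood} and \eqref{eq_PK} we may identify $R_K(Y)$ with the $A$-module $A\otimes\KGL(Y)$, and $I_K(Y)$ with its submodule $\overline A\otimes\KGL(Y)$. Lemma~\ref{lem_linear}(2) for $I$ says that $h$ maps $I_K(Y)$ onto $I(Y)/(I^\Gamma\cdot\KO(Y))$, with kernel
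\[
U=\overline A^{\,+}\otimes\KGL(Y)+\overline A\otimes J_\Gamma(Y).
\]
The same lemma for $R$ gives $R(Y)=R^\Gamma\cdot\KO(Y)+h(R_K(Y))$. Multiplying by the ideal $I^\Gamma\subset R^\Gamma$ and using \eqref{eq_proj}, we obtain
\[
I^\Gamma\cdot R(Y)=I^\Gamma\cdot\KO(Y)+h\bigl(f(I^\Gamma)\cdot R_K(Y)\bigr).
\]
So $h$ induces an isomorphism $I_K(Y)/U'\cong N_\Gamma(Y)$, where
\[
U'=U+A\cdot f(I^\Gamma)\cdot\KGL(Y).
\]

We claim that $U'$ coincides with
\[
A\cdot U=\bigl(A\cdot\overline A^{\,+}\bigr)\otimes\KGL(Y)+\overline A\otimes J_\Gamma(Y).
\]
For $p\in I^\Gamma$ and $y\in\KGL(Y)$ we have $h(f(p)y)=p\,h(y)\in I^\Gamma\cdot\KO(Y)$. This means that $f(p)y\in U$, whence $U'\subset A\cdot U$. Conversely, Lemma~\ref{lem_linear}(1) and the inclusion $2\Z\times0\subset\Gamma$ give
\[
\overline A^{\,+}\otimes\KGL(Y)\subset f(I^\Gamma)\cdot\KGL(Y),
\]
whence $A\cdot U\subset U'$. Therefore
\[
N_\Gamma(Y)\cong\bigl(\overline A\otimes\KGL(Y)\bigr)\big/(A\cdot U)=V\otimes D_\Gamma(Y).\qedhere
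\]
\end{proof}

\begin{corollary}\label{cor_eta}
The kernel of $\overline\varphi_Y$ is annihilated by $\eta$. If $(1,0)\in\Gamma$, it is also annihilated by $2$, so that $\overline\varphi_Y[1/2]$ is an isomorphism.
\end{corollary}
\begin{proof}
The action of $\eta$ is induced by a map of compact spectra, and it is zero on $\KGL(Y)$. So the first claim follows by naturality. If $(1,0)\in\Gamma$, then \eqref{eq_fh} gives $2y=fh(y)+\beta f\partial(y)\in J_\Gamma(Y)$ for every $y\in\KGL(Y)$.
\end{proof}

\begin{corollary}\label{cor_Witt}
Let $S$ be regular noetherian of finite dimension and let $X$ be smooth over $S$. For every $i<0$ the morphism $\varphi$ induces an isomorphism
\[
M^{[\star]}_i(X)\otimes_{M^{[2\star]}_0(S)}\GW^{2\star}(S)\xrightarrow{\simeq}\W^{\star-i}(X).
\]
For every compact $Y$ it induces an isomorphism
\[
M(Y)[\eta^{-1}]\otimes_{M^{[2\star]}_0(S)}\W^{2\star}(S)\xrightarrow{\simeq}\KO(Y)[\eta^{-1}].
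\]
\end{corollary}
\begin{proof}
Take $\Gamma=2\Z\times0$. The first claim follows from Theorem~\ref{thm_main}, since $K_i(X)=0$ for $i<0$. By Corollary~\ref{cor_eta} the map $\overline\varphi_Y[\eta^{-1}]$ is bijective. It is the composite of the surjection induced by $\GW^{2\star}(S)\to\W^{2\star}(S)$ with the second map of the statement. So that map is bijective too.
\end{proof}

For $M=\MSL$ over a field of characteristic not $2$, the second isomorphism is the main theorem of \cite{An16}. The next corollary shows that the range $i<0$ in the first one is optimal, and that enlarging the scalars does not remove the kernel.

\begin{corollary}\label{cor_fail}
Let $S$ be nonempty.
\begin{enumerate}
\item If $\Gamma=2\Z\times0$, then for every nonempty smooth $S$-scheme $X$ the kernel of $\overline\varphi_{X_+}$ has infinite rank in degree $(1,0)$.
\item For every $\Gamma$, the kernel of $\overline\varphi_{\PP^2_+}$ is not finitely generated in degree $(0,0)$.
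\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_main} it suffices to show that $\beta^{-1}$ has infinite order in $D_\Gamma(X_+)$ in the first case, and that $[\Oc(1)]$ is nonzero in $D_\Gamma(\PP^2_+)$ in the second. The groups $J_\Gamma$ are compatible with base change and pullbacks. So we may assume that $S=\Spec k$ for a field $k$, and in the first case that $X=S$.

For odd $n$ the involution acts as $-1$ on $\KGL^{[n]}_0(k)\cong\Z$, so $f$ is zero in degree $(n,0)$. Thus in the first case $J_\Gamma(S_+)$ vanishes in degree $(1,0)$.

The negative $K$-groups of $k$ and of $\PP^2_k$ vanish. Hence the degree $(0,0)$ part of $J_\Gamma(\PP^2_+)$ is spanned by classes of the form $w=\beta^nf(x)$, and these satisfy $\sigma w=\pm w$. Expand such a class in the basis $[\Oc(-1)],[\Oc],[\Oc(1)]$ of $K_0(\PP^2_k)$. The coefficients of $[\Oc(-1)]$ and $[\Oc(1)]$ agree up to sign, so their sum is even. This property passes to sums, and $[\Oc(1)]$ does not have it.
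\end{proof}

We finish by showing that the relations detected on $\PP^2$ generate the whole kernel. From now on $\Gamma=2\Z\times0$. Let $C=\PP^2_+\in\SH(S)$. It is dualizable, and $\KO^\Gamma(C^\vee)=(\KO\wedge\PP^2_+)^{[2\star]}_0(S)$. For cohomology classes $x$ on $Y\wedge C$ and $z$ on $C^\vee$, the \textit{slant product} $x/z$ is the pullback of $x\times z$ along the coevaluation $Y\to Y\wedge C\wedge C^\vee$.

\begin{definition}
Let $\Ec=(M\wedge C)^\Gamma(C)$ be the graded ring of $M$-linear endomorphisms of $M\wedge C$ with degrees in $\Gamma$. It acts on $M(Y\wedge C)$ from the right. Through $\varphi$ it maps to the endomorphisms of $\KO\wedge C$, and so it acts on $\KO^\Gamma(C^\vee)$ from the left.
\end{definition}

\begin{theorem}\label{thm_P2}
For every compact $Y\in\SH(S)$ the homomorphism
\[
\psi\colon M(Y\wedge C)\otimes_\Ec\KO^\Gamma(C^\vee)\to\KO(Y),\qquad x\otimes w\mapsto\varphi(x)/w
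\]
is an isomorphism.
\end{theorem}
\begin{proof}
Let $q\colon C\to\SSp$ and $s\colon\SSp\to C$ be induced by the structure map of $\PP^2$ and by a section of it. Define
\[
j\colon F_\Gamma(Y)\to M(Y\wedge C)\otimes_\Ec\KO^\Gamma(C^\vee),\qquad j(x\otimes c)=q^*x\otimes s_*c .
\]
Then $\psi j=\overline\varphi_Y$. Since $\overline\varphi_Y$ is onto with kernel $N_\Gamma(Y)$, it suffices to show that $j$ is onto and kills $N_\Gamma(Y)$.

An element $z\in M^\Gamma(C^\vee)$ is a graded $M$-linear map $M\to M\wedge C$, so $zq\in\Ec$. For $x\in M(Y\wedge C)$ and $c\in\KO^\Gamma$ we have $x\cdot zq=q^*(x/z)$ and $zq\cdot s_*c=\varphi(z)c$. Hence $x\otimes\varphi(z)c=j((x/z)\otimes c)$. By additivity,
\begin{equation}\label{eq_slant}
x\otimes\overline\varphi_{C^\vee}(\zeta)=j\bigl((x\otimes1)/\zeta\bigr)
\end{equation}
for every $\zeta\in F_\Gamma(C^\vee)$ of degree in $\Gamma$. As $\overline\varphi_{C^\vee}$ is onto, so is $j$.

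If $\zeta$ lies in $N_\Gamma(C^\vee)$, then so does $c\zeta$, and $(x\otimes c)/\zeta=(x\otimes1)/(c\zeta)$. So \eqref{eq_slant} shows that $j$ kills $\xi/\zeta$ for all $\xi\in F_\Gamma(Y\wedge C)$ and all $\zeta\in N_\Gamma(C^\vee)$ of degree in $\Gamma$. It remains to see that these elements generate $N_\Gamma(Y)$. The quotient maps $R(-)\to F_\Gamma(-)$ of Lemma~\ref{lem_change} are natural and multiplicative, so they respect slant products. Thus it is enough to prove that
\[
\KO(Y\wedge C)\otimes P^\Gamma(C^\vee)\to P(Y),\qquad x\otimes z\mapsto x/z
\]
is onto for $P=I$. We prove this for every Wood module $P$.

The property passes to sums, retracts and the shifts $\Sigma^{4j,2j}$, so we may assume that $P$ is $\KO$ or $\KGL$. The pairing is the composition of graded maps $Y\to\KO\wedge C^\vee$ with $\KO$-linear maps $\KO\wedge C^\vee\to P$. Hence it is onto whenever $P$ is a retract of $\KO\wedge C^\vee$. Now $\PP^2$ is the cone of the Hopf map $\A^2-\{0\}\to\PP^1$, so $C\simeq\SSp\oplus\Sigma^{2,1}\SSp/\eta$ and $C^\vee\simeq\SSp\oplus\Sigma^{-4,-2}\SSp/\eta$. The Wood sequence and Bott periodicity give $\KO\wedge C^\vee\simeq\KO\oplus\KGL$, which completes the proof.
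\end{proof}

\end{document}
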